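\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\title[Perfect pairs in the hypercube]{Prescribing the perfect pairs \\ in a 1-factorization of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\df}[1]{\textbf{\boldmath #1}}
\newcommand{\cp}{\mathbin{\square}}


\begin{document}
\begin{abstract}
Two factors of a $1$-factorization form a perfect pair if their union is a
Hamiltonian cycle. For the $d$-dimensional hypercube, the perfect pairs are
the edges of a graph on $d$ vertices, and a parity argument shows that this
graph is bipartite. We prove that for all sufficiently large $d$, every
bipartite graph on $d$ vertices arises in this way. (This is false for
$d=3$.) The result answers a question of Behague in all but finitely many
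dimensions. The complete bipartite case was settled by Behague and Lambard.
\end{abstract}
\maketitle

\section{Introduction}

The \df{hypercube} $Q_d$ is the graph on $\{0,1\}^d$ in which two vertices
are adjacent if they differ in one coordinate, called the \df{direction} of
the edge. A vertex is even or odd according to the sum of its coordinates. By
a \df{colouring} of $Q_d$ we always mean a proper edge-colouring with exactly
$d$ colours. If $M$ is a colouring then the set $M_k$ of edges of colour $k$
is a perfect matching, so a colouring is a $1$-factorization with labelled
factors. Two colours $k,\ell$ form a \df{perfect pair} if $M_k\cup M_\ell$ is
a Hamiltonian cycle. Let $G[M]$ be the graph whose vertices are the colours
and whose edges are the perfect pairs.

Interest in perfect pairs goes back to Kotzig \cite{kotzig}, who conjectured
that every complete graph of even order at least $4$ has a $1$-factorization
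in which all pairs are perfect. See \cite{cheng-sgueglia} for recent progress.
For the hypercube there is an obstruction. Regard each $M_k$ as a bijection
from the even vertices to the odd vertices. If $k,\ell$ is a perfect pair then
$M_\ell^{-1}M_k$ is a cycle of length $2^{d-1}$, which is an odd permutation.
Multiplying these permutations around a cycle of $G[M]$ gives the identity, so
$G[M]$ is \emph{bipartite}. This argument is due to Laufer \cite{laufer}, in
the form given by Behague \cite{behague}.

Behague \cite[Section 1]{behague} asked which graphs can occur as $G[M]$. The
case that has been studied is that of complete bipartite graphs. Craft
conjectured that the star $K_{1,d-1}$ always occurs. This was proved for odd
$d$ by Kr\'alovi\v{c} and Kr\'alovi\v{c} \cite{kralovic} and by Gochev and
Gotchev \cite{gochev}, and for even $d$ by Chitra and Muthusamy \cite{chitra}.
Gochev and Gotchev also obtained $K_{a,b}$ when $a$ and $b$ are both even.
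Behague obtained every $K_{a,b}$ other than $K_{3,3}$, and Lambard
\cite{lambard} has recently supplied that last case. The related question of
how many factors are needed to form a connected graph is studied by Hollom and
Randall Shaw \cite{hollom}.

These results identify the maximal possibilities for $G[M]$, but the property
of occurring is not inherited by spanning subgraphs (see
Section~\ref{small}). The difficulty is that a change to one factor affects
all $d-1$ pairs containing it, and forces a change to at least one other
factor. We show that in large dimensions each pair can nevertheless be
controlled separately.

\begin{thm}\label{main}
There exists $d_0$ such that the following holds for all $d\geq d_0$. A graph
$\Gamma$ on $d$ vertices is isomorphic to $G[M]$ for some colouring $M$ of
$Q_d$ if and only if $\Gamma$ is bipartite.
\end{thm}

In particular, for large $d$ the number of perfect pairs can be any integer
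from $0$ to $\lfloor d^2/4\rfloor$. We make no attempt to optimize $d_0$.

Following \cite{gochev,behague}, we write $Q_d$ as a Cartesian product
$Q_a\cp Q_b$, with one factor for each side of $\Gamma$. As in \cite{behague},
the starting point is a theorem of Stong \cite{stong}. The new ingredient is
Proposition~\ref{key}, which provides two colourings of $Q_a$, each having one
adjustable bit per colour. The two matchings of a given colour form a
Hamiltonian cycle precisely when the two bits of that colour agree.

To build these colourings we join short cycles into long ones by local
modifications. Switching on squares is a classical way to do this in Cartesian
products; see e.g.\ \cite{foregger,aubert-schneider}. We arrange the
modifications along spanning trees, and use one exceptional piece to correct
the parity of the number of cycles. Holroyd \cite{holroyd} uses this
combination, with an acyclic hypergraph as the tree, to construct a single
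Hamiltonian cycle in a Cayley graph of the alternating group. In our setting
there is a tree for each colour, and every modification has to serve two
colours at once.

\section{Switches and parity}\label{switches}

In this section we describe the modifications, and the parity constraint that
they obey. We choose the trees in Section~\ref{trees}, and prove
Theorem~\ref{main} in Section~\ref{factorization}.

Let $A$ and $B$ be two colourings of the same hypercube, with the same set of
colours. We regard $A_k\cup B_k$ as a multigraph, so that an edge common to
both matchings gives a cycle of length $2$. The cycles of this multigraph are
the \df{$k$-cycles} of $(A,B)$. We call $(A,B)$ a \df{Stong pair} if there is
exactly one $k$-cycle for every colour $k$.

\begin{thm}[Stong \cite{stong}]\label{stong}
For every positive integer $m\neq3$, the hypercube $Q_m$ has a Stong pair.
\end{thm}

Stong's statement is that the digraph obtained by orienting each edge of $Q_m$
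both ways decomposes into $m$ directed Hamiltonian cycles. As observed in
\cite{behague}, the arcs leaving even vertices then give $A$, and those leaving
odd vertices give $B$.

Suppose that a square (i.e.\ a $4$-cycle) is coloured $k,\ell,k,\ell$ by $A$.
To \df{switch} this square in $A$ is to exchange the two colours on it. The
result is again a colouring, and other colours are unaffected. Switches in $B$
are defined in the same way. A family of switches is \df{compatible} if the
squares switched in $A$ are pairwise edge-disjoint, and so are those switched
in $B$. Compatible switches may be performed in any order.

If the two edges of colour $k$ in a square lie on different $k$-cycles, then
switching it unites these cycles. Given a compatible family, define the
\df{link graph} of colour $k$ to be the multigraph with a vertex for each
initial $k$-cycle, and an edge for each switch involving $k$, joining the
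cycles that contain its two edges of colour $k$. Performing the switches one
at a time gives the following.

\begin{lemma}\label{forest}
If the link graph of colour $k$ is a forest, then the switches unite the
$k$-cycles in each of its components into a single $k$-cycle.
\end{lemma}

Some colours will have to take part in many more switches than a tree allows.
The next lemma makes this harmless. Suppose that $\{u\}\times Z$ and
$\{u'\}\times Z$ are copies of a cycle $Z$, and that $f=yy'$ is an edge of $Z$.
To \df{link} $u$ and $u'$ \df{at} $f$ is to replace the two copies of $f$ with
the edges $(u,y)(u',y)$ and $(u,y')(u',y')$. This is the effect on one colour
of switching the square $uu'\times f$.

\begin{lemma}\label{zigzag}
Let $n\geq1$, and let $f_1,g_1,\ldots,f_n,g_n$ be distinct edges of a cycle
$Z$, in this cyclic order. Take three copies of $Z$, indexed by $u,u',u''$.
Link $u$ and $u'$ at every $f_h$, and link $u'$ and $u''$ at every $g_h$. Then
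the result is a single cycle.
\end{lemma}

\begin{proof}
Take indices modulo $n$. Start just after $f_h$ in copy $u$, and travel
forwards to $f_{h+1}$. We then cross to copy $u'$ and travel backwards to
$g_h$, cross to copy $u''$ and travel forwards to $g_{h+1}$, and cross to copy
$u'$ and travel backwards to $f_{h+1}$. One more crossing brings us to copy
$u$ just after $f_{h+1}$. After $n$ such rounds we are back at the start,
having traversed all $4n$ arcs into which the three copies were cut.
\end{proof}

As a first application of switching we construct a Stong pair with an extra
property. The property is needed only when one side of $\Gamma$ has exactly
three vertices.

\begin{lemma}\label{corner}
Let $t\geq4$, let $p$ be a vertex of $Q_t$, and let $W$ be the set of vertices
of $Q_{2t}=Q_t\cp Q_t$ with at least one of their two coordinates equal to
$p$. There is a Stong pair $(\alpha,\beta)$ of $Q_{2t}$ whose colours are
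grouped into $t$ \df{couples} as follows. The two colours of each couple
alternate in $\beta$ on a square through $(p,p)$, called its \df{corner
square}. For either colour $j$ of the couple, switching this square in $\beta$
leaves exactly two $j$-cycles, one of which contains $(p,p)$ and lies in $W$.
\end{lemma}

\begin{proof}
Take a Stong pair $(A,B)$ of $Q_t$, and make a couple $k',k''$ for each of its
colours $k$. Define $\alpha$ initially by using $A$ in both factors, with the
colours $k'$ in the first factor and $k''$ in the second. Define $\beta$ from
$B$ likewise. The $k'$-cycles span the sets $Q_t\times\{q\}$, and the
$k''$-cycles span the sets $\{q\}\times Q_t$.

Let $P_k$ be the Hamiltonian path obtained from $A_k\cup B_k$ by deleting the
edge of $A_k$ at $p$. For each edge $e$ of $P_k$, switch the square
$e\times e$, in $\alpha$ if $e\in A_k$ and in $\beta$ if $e\in B_k$. These
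switches are compatible. The link graphs of $k'$ and $k''$ are both copies of
$P_k$, so we obtain a Stong pair. The corner square is $e\times e$, where $e$
is the edge of $B_k$ at $p$. Switching it again isolates the endvertex $p$ in
both link graphs.
\end{proof}

Here is the result that we need for Theorem~\ref{main}.

\begin{prop}\label{key}
Let $K$ be a set of $a$ colours, where $a$ is sufficiently large. There exist
vertices $x_1,x_2$ of $Q_a$ of opposite parity, and colourings $A^\sigma$,
$B^\sigma$ (for $\sigma\in\{0,1\}^K$) and $C$ of $Q_a$, such that the following
hold for all $k\in K$ and $\sigma,\tau\in\{0,1\}^K$.
\begin{enumerate}[\rm(i)]
\item If $\sigma_k=\tau_k$ then $A^\sigma_k\cup B^\tau_k$ is a Hamiltonian
cycle.
\item If $\sigma_k\neq\tau_k$ then $A^\sigma_k\cup B^\tau_k$ has a cycle
containing neither $x_1$ nor $x_2$.
\item If $\sigma_k=0$ then $A^\sigma_k\cup C_k$ has exactly two cycles, one
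containing $x_1$ and the other containing $x_2$.
\end{enumerate}
\end{prop}

It is natural to attempt this as in Lemma~\ref{corner}, starting from a
product of Stong pairs. That cannot work for odd $a$. A switch composes each
of two matchings with a transposition, so it changes the parity of the number
of cycles for exactly two colours. In a product, every colour starts with an
even number of cycles, so we would need to change an odd number of parities.
(The same invariant appears in \cite[Section 3]{behague}.)

We avoid this obstacle by making the two initial colourings \emph{equal} on one
small subcube. This changes the parity for every colour of that subcube, and
the dimension of the subcube will have the same parity as $a$. The price is a
bounded number of cycles of length $2$, which must be joined to the rest.

\section{Spanning trees}\label{trees}

Write $a=r+s$, where $r\in\{10,11\}$ and $s$ is even, and write
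$$Q_a=U\cp V,\qquad U=Q_r,\qquad V=Q_s,\qquad N=2^s.$$
Throughout, $s$ is sufficiently large, and implied constants are absolute.
Split $K$ into a set $I$ of $r$ \df{small colours} and a set $J$ of $s$
\df{large colours}. Fix a Stong pair of $U$ with colours $I$, and a Stong pair
of $V$ with colours $J$ as in Lemma~\ref{corner}. We denote both by
$(\alpha,\beta)$, since the subscript shows which cube is meant. Let
$W\subset V$ and $y_1=(p,p)$ be as in that lemma. Choose another vertex
$y_2\in W$ with the same parity as $y_1$, and adjacent vertices $u_1,u_2$ of
$U$. Put
$$x_1=(u_1,y_1),\qquad x_2=(u_2,y_2).$$

Our switches will be on squares $e\times f$. A switch of \df{type} $\alpha$
has $e\in\alpha_i$ and $f\in\alpha_j$, and a switch of type $\beta$ has
$e\in\beta_i$ and $f\in\beta_j$, where $i\in I$ and $j\in J$. We call $e$ the
\df{position} of the switch and $f$ its \df{level}. The link graph of $j$
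will record the position, while the link graph of $i$ will record the level.
Thus we can alter either graph without altering the other. We choose the
positions first, and then the levels.

Fix a small colour $i_0$. A \df{plan} consists of two non-adjacent vertices
$z,z'\in U\setminus\{u_1,u_2\}$, a spanning tree $T$ of $U-\{z,z'\}$, and a
type, $\alpha$ or $\beta$, for each edge of $T$. A plan has $2^r-1$
\df{slots}, each with a type, a small colour and a position. Every edge of $T$
is a slot. Its position is the edge itself, and its small colour is its colour
under $\alpha$ or $\beta$, according to its type. There are also two
\df{movable} slots of small colour $i_0$, one of each type, whose positions
depend on a bit:
\begin{equation}\label{move}
\begin{array}{c|cc}
 & \text{bit }0 & \text{bit }1\\ \hline
\text{type }\alpha & \text{edge of $\alpha_{i_0}$ at $z$}
  & \text{edge of $\alpha_{i_0}$ at $z'$}\\
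\text{type }\beta & \text{edge of $\beta_{i_0}$ at $z'$}
  & \text{edge of $\beta_{i_0}$ at $z$}
\end{array}
\end{equation}
If the two bits agree then the positions of the slots form a spanning tree of
$U$. If they disagree then one of $z,z'$ belongs to no position.

We assign a plan to each large colour by the following rules. In each case we
specify a forest in $U-\{z,z'\}$, and extend it arbitrarily to a spanning
tree, with arbitrary types where none is prescribed.
\begin{enumerate}[\rm(P1)]
\item For each edge $e$ of $U$, choose a different large colour, called the
\df{catcher} of $e$. Its tree contains $e$, with type $\beta$, on the path
from $u_1$ to $u_2$. This is possible if we choose $z,z'\notin e$, because
$U-\{z,z'\}$ is $2$-connected, so each of its edges lies on a path from $u_1$
to $u_2$. The number $r2^{r-1}$ of catchers is even, and we choose them to
form a union of couples.
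\item For each $i\in I$, choose a further large colour $j(i)$, called the
\df{carrier} of $i$. Its tree contains $13$ vertex-disjoint paths of length
$2$ that avoid $u_1$, called \df{cherries}. Each cherry consists of an edge of
$\alpha_i$ with type $\alpha$ and an edge of $\beta_i$ with type $\beta$. Such
paths can be found on the Hamiltonian cycle $\alpha_i\cup\beta_i$.
\item For each catcher and each carrier, give a copy of its plan to one further
large colour. (This colour is not itself a catcher or a carrier.)
\item An even number $s-O(1)$ of large colours remain. Give them all the same
\df{common plan}, whose tree contains five vertex-disjoint stars $K_{1,r}$,
one of type $\beta$ and four of type $\alpha$. Thus the common plan has at
least five slots of each small colour, including slots of both types.
\end{enumerate}

The slot $e$ of the catcher of $e$, and the cherries of the carriers, will be
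treated separately. Every other slot in the plan of a large colour $j$ is
called a \df{request} of $j$. Its level must be chosen from $\alpha_j$ or
$\beta_j$ according to its type, and we call this the \df{matching} of the
request.

For $i\in I$ let $H_i=\alpha_{j(i)}\cup\beta_{j(i)}$, a Hamiltonian cycle of
$V$. A request of small colour $i$ is \df{good} if at least $N/4$ edges of its
matching lie outside $H_i$. Two requests \df{clash} if some edge of $U$ is a
possible position for both.

\begin{lemma}\label{pairs}
For each $i\in I$, the requests of small colour $i$ can be partitioned into
ordered pairs, so that the first member of each pair is good and does not clash
with the second. Moreover, we can arrange that there are two \df{special}
pairs, whose second members have types $\alpha$ and $\beta$ respectively, and
no two of whose four members clash.
\end{lemma}

\begin{proof}
By (P3) and (P4), the total number of slots of small colour $i$ is even.
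Exactly $2^{r-1}+26$ of them are not requests, so the number $R$ of requests is
even. By (P4) we have $R\geq5s-O(1)$.

Since $H_i$ has $N$ edges, at most three of the matchings $\alpha_j$ and three
of the matchings $\beta_j$ have more than $N/4$ edges in $H_i$. Hence only
$O(1)$ requests fail to be good. We can therefore form the two special pairs
from good requests given by four different slots of the common plan.

Join two of the other $R-4$ requests if they do not clash and at least one is
good. A request has at most two possible positions, and each edge of $U$ is a
possible position for at most one slot of any plan. So a request clashes with
at most $2s$ others. The resulting graph has minimum degree at least
$R-2s-O(1)>R/2$. By Dirac's theorem it has a Hamiltonian cycle, and hence a
perfect matching. This gives the remaining pairs.
\end{proof}

The path $H_i-y_1$ has $N-2$ edges. Divide it into consecutive paths of length
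$2$, called the \df{bends} of $i$. Each bend has one edge in $\alpha_{j(i)}$
and one in $\beta_{j(i)}$, and they occur in the same order in every bend. The
next lemma makes room for the requests by deleting some of the bends. All
distances are measured in $V$.

\begin{lemma}\label{levels}
We can delete some bends, and give each request a level in its matching, with
the following properties. For each $i\in I$, the levels of the second members
of the two special pairs depend on one bit each. All other levels are fixed.
\begin{enumerate}[\rm(i)]
\item If the two bits of $i$ agree, then the remaining bends of $i$ and the
levels of the requests of small colour $i$ form a spanning tree of $V-y_1$
(with no edge repeated). If they disagree, then some vertex outside $W$ belongs
to none of these bends or levels.
\item Each pair of requests has a \df{centre} in $V$. The centres are at
distance at least $10$ from each other and from $W$.
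\item The levels of a pair lie within distance $3$ of its centre, except that
the second member of a special pair may instead have its level within distance
$3$ of the centre of the other special pair. Two requests of the same type
never have the same level.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, start with the tree $H_i-y_1$. We process the $O(s)$ pairs one
at a time. Each step alters only edges within distance $3$ of its centre.

Consider a pair of small colour $i$. The number of vertices at distance less
than $10$ from $W$ or from an earlier centre is at most
$$\bigl(2\sqrt N+O(s)\bigr)(s+1)^9<N/4.$$
Since the first request is good, its matching contains an edge $ww'$ outside
$H_i$ such that $w$ is not one of these vertices. Take $ww'$ as its level, and
$w$ as the centre.

The current tree agrees with $H_i$ at all vertices within distance $3$ of $w$.
In particular $ww'$ is not in the tree. Since $V$ is bipartite, the path in the
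tree from $w$ to $w'$ has length at least $3$. Its first three edges are
consecutive edges of $H_i-y_1$, so they include a whole bend. Let $m$ be the
middle vertex of this bend. Then $m\notin\{w,w'\}$, and $m$ has degree $2$ in
the tree and is within distance $2$ of $w$. Deleting the bend and adding $ww'$
gives a spanning tree of $V-\{y_1,m\}$. As the level of the second request, take
the edge of its matching at $m$. This attaches $m$ as a leaf, and no later step
touches $m$.

Finally, let $m$ and $m'$ be the leaves created by the two special pairs of
$i$, with second members of types $\alpha$ and $\beta$ respectively. As in
\eqref{move}, we let the request of type $\alpha$ use the edge of its matching
at $m$ when its bit is $0$, and at $m'$ when its bit is $1$. The request of
type $\beta$ uses $m'$ for bit $0$ and $m$ for bit $1$. If the bits agree then
both $m$ and $m'$ are attached as leaves. Otherwise one of them is isolated.
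This gives (i) and (ii). For the last assertion of (iii), the only requests
that can have levels near a centre $w$ are the first member of its pair and at
most one other of each type. The levels of the latter contain the middle vertex
of the deleted bend, while $ww'$ does not.
\end{proof}

\section{The factorization}\label{factorization}

We now assemble the switches to prove Proposition~\ref{key}. We then deduce
Theorem~\ref{main}, treating the general case first and one exceptional case
afterwards.

\begin{proof}[Proof of Proposition~\ref{key}]
Let $B$ be the colouring of $U\cp V$ that uses $\beta$ in both factors. Let
$A$ be the colouring that uses $\alpha$ in both factors, except that it uses
$\beta$ on $U\times\{y_1\}$. For $j\in J$, the $j$-cycles of $(A,B)$ span the
sets $\{u\}\times V$. For $i\in I$, there is one $i$-cycle spanning
$U\times\{y\}$ for each $y\neq y_1$, and one cycle $e\times\{y_1\}$ of length
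$2$ for each $e\in\beta_i$.

We use the following switches.
\begin{enumerate}[\rm(S1)]
\item For each request, a switch with its type, position and level.
\item For each edge $e$ of $U$, a switch of type $\beta$ with position $e$,
whose level is the edge of $\beta_j$ at $y_1$, where $j$ is the catcher of $e$.
\item For each remaining bend of each $i\in I$, two switches, one of each type.
Their levels are the two edges of the bend, and their positions are the two
edges of a cherry of $j(i)$, chosen as below.
\end{enumerate}
Given a bend, consider all switches in (S1) and (S2) that have a possible level
meeting it. By Lemma~\ref{levels}(ii),(iii), these levels all lie near one
centre, or all contain $y_1$. In the former case at most three requests are
involved. In the latter case at most three switches are involved, since the
levels in (S2) are distinct. The possible positions of these switches therefore
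cover at most $12$ vertices of $U$. We assign to the bend a cherry that avoids
these vertices. All but $O(s)$ bends are subject to no restriction, so we can
also ensure that every cherry is used at least once.

Let $A^\sigma$ be obtained from $A$ by the switches of type $\alpha$. Here
$\sigma_j$ is the bit of the movable slot of type $\alpha$ in the plan of $j$,
for $j\in J$, and $\sigma_i$ is the bit of the request of type $\alpha$ in
Lemma~\ref{levels}, for $i\in I$. Let $B^\tau$ be obtained in the same way from
$B$, using the switches of type $\beta$ and the bits $\tau$. No level of type
$\alpha$ contains $y_1$, so every square is indeed alternately coloured.

We check compatibility. Two squares $e\times f$ and $e'\times f'$ can share an
edge only if $e=e'$ and $f$ meets $f'$, or $f=f'$ and $e$ meets $e'$. Consider
two switches of the same type. If both are in (S1), their levels are distinct.
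If moreover their levels meet, then the requests belong to the same pair or to
the two special pairs of one colour, so they do not clash. Two switches in (S2)
have distinct positions and distinct levels, and their levels are disjoint from
those in (S1). The choice of cherries prevents a switch in (S3) from sharing an
edge with one in (S1) or (S2). Finally, two switches in (S3) with the same
small colour have disjoint levels, while two with different small colours also
have different carriers, and hence distinct positions and distinct levels.

We next prove (i) and (ii) for a large colour $j$. Suppose $\sigma_j=\tau_j$.
If $j$ is not a carrier, its link graph is the spanning tree of $U$ formed by
the positions of its slots, so Lemma~\ref{forest} applies. If $j$ is a carrier,
first perform the switches (S3). The levels of the switches on any one cherry
alternate in type around $\alpha_j\cup\beta_j$. By Lemma~\ref{zigzag} they
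unite the three $j$-cycles of that cherry. The link graph of the other switches
is then the spanning tree with its cherries contracted, and
Lemma~\ref{forest} applies again. If instead $\sigma_j\neq\tau_j$, then one of
the $j$-cycles on $\{z\}\times V$ and $\{z'\}\times V$ is untouched, where
$z,z'$ are the vertices in the plan of $j$. It avoids $x_1$ and $x_2$ because
$z,z'\notin\{u_1,u_2\}$.

Now consider a small colour $i$. If $\sigma_i=\tau_i$ then, by
Lemma~\ref{levels}(i), the switches (S1) and (S3) give a spanning tree on the
$i$-cycles $U\times\{y\}$ with $y\neq y_1$. The switches (S2) attach each
$i$-cycle of length $2$ to this tree as a leaf. So the link graph is a tree. If
$\sigma_i\neq\tau_i$ then the $i$-cycle on $U\times\{y\}$ is untouched for some
$y\notin W$, and it avoids $x_1$ and $x_2$. This completes the proof of (i)
and (ii).

It remains to define $C$. Construct it in the same way as $B^0$ (where $0$ is
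the zero vector), with three changes. Omit the switches (S2), colour
$U\times\{y_1\}$ by $\alpha$, and in $\{u_1\}\times V$ switch the corner square
of every couple that does not consist of catchers. No switch in (S1) or (S3)
uses an edge of $U\times\{y_1\}$. Nor does it use an edge of one of these corner
squares, because the levels in (S1) are far from $y_1$ and the cherries avoid
$u_1$. Thus $C$ is a colouring.

Suppose $\sigma_k=0$. If $k$ is a small colour then $A^\sigma_k\cup C_k$ has
one cycle spanning $U\times\{y_1\}$, and by Lemma~\ref{levels}(i) one more cycle
through all the other vertices. If $k$ is the catcher of $e$ then its link graph
is its spanning tree with $e$ deleted, and by (P1) this separates $u_1$ from
$u_2$. For any other large colour $k$, first switch the corner square. This
splits the $k$-cycle on $\{u_1\}\times V$ in two, with one part containing $x_1$
and lying in $\{u_1\}\times W$. Every other switch that involves $k$ and has
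$u_1$ in its position belongs to (S1), so its level is disjoint from $W$. The
part containing $x_1$ is therefore untouched, and all the other $k$-cycles are
united as before. In each case there are exactly two cycles, and they separate
$x_1$ from $x_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, general case]
We saw in the introduction that $G[M]$ is always bipartite. Conversely, let
$\Gamma$ be bipartite with parts $K$ and $L$, of sizes $a\geq b\geq1$. Then
$a\geq d/2$, so Proposition~\ref{key} applies when $d$ is large. Assume for now
that $b\neq3$.

Identify $L$ with the set of directions of $Q_b$. For $y\in Q_b$ define
$\sigma(y)\in\{0,1\}^K$ by
$$\sigma(y)_k\equiv\sum_{\ell\in L:\ k\ell\notin E(\Gamma)}y_\ell\pmod2.$$
Thus, if $yy'$ is an edge in direction $\ell$, then
\begin{equation}\label{agree}
\sigma(y)_k=\sigma(y')_k\quad\text{if and only if}\quad k\ell\in E(\Gamma).
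\end{equation}

We define a colouring $M$ of $Q_d=Q_a\cp Q_b$. Colour the \df{row}
$Q_a\times\{y\}$ by $A^{\sigma(y)}$ if $y$ is odd, and by $B^{\sigma(y)}$ if
$y$ is even. Let $(X,Y)$ be a Stong pair of $Q_b$ with colours $L$. Colour the
\df{column} $\{x_1\}\times Q_b$ by $X$, and the column $\{x_2\}\times Q_b$ by
$Y$. In every other column, colour each edge by its direction.

Two colours of $K$ do not form a perfect pair, since each cycle of their union
lies in one row. The same holds for $L$, using columns. So fix $k\in K$ and
$\ell\in L$, and let $yy'$ be an edge of $Q_b$ in direction $\ell$, with $y$
odd. For every $x\notin\{x_1,x_2\}$, the vertices $(x,y)$ and $(x,y')$ are
joined by an edge of $M_\ell$. Consequently, away from the two special columns,
the part of $M_k\cup M_\ell$ in these two rows follows the multigraph
$$Z=A^{\sigma(y)}_k\cup B^{\sigma(y')}_k,$$
using row $y$ for edges of the first matching and row $y'$ for edges of the
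second.

If $k\ell\notin E(\Gamma)$ then, by \eqref{agree} and
Proposition~\ref{key}(ii), $Z$ has a cycle avoiding $x_1$ and $x_2$. This gives
a cycle of $M_k\cup M_\ell$ that misses the special columns, so the pair is not
perfect.

If $k\ell\in E(\Gamma)$ then $Z$ is a Hamiltonian cycle. The vertices $x_1,x_2$
divide it into two paths of odd length. One begins and ends with edges of the
first matching, and the other begins and ends with edges of the second. They
give two paths in $M_k\cup M_\ell$ whose vertex sets partition the two rows,
one from $(x_1,y)$ to $(x_2,y)$ and the other from $(x_1,y')$ to $(x_2,y')$.
Considering all edges in direction $\ell$, we obtain one such path for each
vertex of $Q_b$, and these paths partition the vertices of $Q_d$. Contracting
each path to a point turns $M_k\cup M_\ell$ into $X_\ell\cup Y_\ell$, which is
a single cycle. So the pair is perfect, and $G[M]=\Gamma$.
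\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case $b=3$]
Theorem~\ref{stong} does not apply to $Q_3$, so we make two changes. Take
$L=\mathbb Z/3\mathbb Z$, and let $X_\ell$ and $Y_\ell$ consist of the edges in
directions $\ell+1$ and $\ell+2$ respectively. Colour the row with $y=000$ by
$C$ instead of $B^0$.

Pairs that are not edges of $\Gamma$ are treated as before, using an edge $yy'$
that does not contain $000$. Suppose $k\ell\in E(\Gamma)$. By cyclic symmetry of
the argument we may take $\ell=1$. For $y\notin\{000,100\}$ we again have a path
from $(x_1,y)$ to $(x_2,y)$. Since $\sigma(100)_k=0$,
Proposition~\ref{key}(iii) shows that the other two rows are partitioned by a
path from $(x_1,000)$ to $(x_1,100)$ and a path from $(x_2,000)$ to
$(x_2,100)$.

Extend the first of these by its two adjacent edges of $X_1$, so that it joins
$(x_1,010)$ to $(x_1,110)$. Extend the second by its two adjacent edges of
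$Y_1$, so that it joins $(x_2,001)$ to $(x_2,101)$. Write $\sim$ for these two
extended paths, and contract the other six paths to points. Then
$M_k\cup M_1$ becomes
$$010\sim110\overset{Y}{-}111\overset{X}{-}101\sim001\overset{X}{-}011
\overset{Y}{-}010,$$
which is a single cycle.
\end{proof}

\section{Small dimensions}\label{small}

Some restriction on $d$ is necessary in Theorem~\ref{main}. Up to the names of
the colours, $Q_3$ has four colourings \cite{behague}. One is the colouring by
directions, which has no perfect pairs. The other three are obtained from it by
switching a face, and each has exactly two perfect pairs. So the graph
consisting of an edge and an isolated vertex does not occur, although it is a
spanning subgraph of one that does.

We have not determined the least possible $d_0$. Our proof gives a very large
value, since it uses a separate catcher for every edge of $U$ and keeps the
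requests far apart. Both choices were made to simplify the proof of
compatibility.

Finally, in our colourings two factors on the same side of $\Gamma$ form many
cycles in general. Behague \cite{behague} also asked whether $Q_d$ has a
colouring in which every two factors form at most two cycles, and verified this
by computer for $d\leq5$. We do not settle that question.

\end{document}
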